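\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Cov}{\operatorname{Cov}}

\title{A Short Proof of a $0.4065$ Guarantee\\ for Downward-Closed Delegation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For delegated choice under a downward-closed constraint, Abdi, Banihashem,
Hajiaghayi and Mittal proved that a deterministic, agent-oblivious menu earns
more than $29/70\approx0.4143$ of the expected optimum. Their proof ends in a
computer certificate with $205\,239$ multipliers. We give a short proof of the
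same statement with the constant $1/2.46>0.4065$. \emph{This constant is smaller
than theirs, so we do not reprove their theorem at full strength.} The proof uses
a one-parameter family of menus, two applications of Harris's inequality and one
explicit test function, and its arithmetic can be checked on a pocket calculator.
To our knowledge, the best constant previously proved without a computer was
$3/10$. We also show that a single threshold guarantees $0.317$.
\end{abstract}

\section{Introduction}

In \emph{delegated choice}, a principal wants to select valuable items, but only
an agent with preferences of its own can see what the items are worth. There are
no payments. The principal announces a menu of acceptable proposals, and the agent
submits its favorite among those available. The question is how much of the
full-information optimum a good menu retains.

We consider proposals that are sets from a downward-closed family, with
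independent items. Write $V$ for the expected optimum. For matroids the best
deterministic guarantee is $V/2$~\cite{matroid}. For general families, Banihashem,
Hajiaghayi, Krysta and Shin~\cite{bhks} obtained $0.1098\,V$. Abdi, Banihashem,
Hajiaghayi and Mittal~\cite{abhm} raised this to $\frac{29}{70}V$ and showed that
$0.48105\,V$ is impossible. Their guarantee rests on $3\,837$ linear inequalities,
combined by computer in $96$ cases. They also gave an analytic proof of $3V/10$.

\subsection{Our results}

\begin{theorem}[Restatement of Theorem~\ref{thm:main}]
Every instance has a deterministic menu, determined by the feasible family and
the laws of the principal values, whose expected payoff exceeds
$V/2.46>0.4065\,V$ under every best response.
\end{theorem}

Our aim was a simpler proof of the constant $29/70$, and we fall short of it by
about $0.0078$. The model and the class of rules are those of~\cite{abhm}. What
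we show is that $98\%$ of their guarantee can be proved in a few pages, without
seeds, reserves, dynamic programs or linear programming. We do not know how to
obtain the remainder by hand.

Section~\ref{sec:warmup} also improves the guarantee of a single threshold from
$3/10$ to $0.317$, with a proof of a few lines.

\subsection{Techniques}

\paragraph{What is borrowed.}
Our menus are the simplest ones in~\cite{abhm}: a threshold on the clipped total,
together with all large singletons. Three ideas also come from that paper. The
first bounds a covariance by the weight of the pivotal items (its Section~6). The
second is a budget for the overshoot above the threshold, obtained by erasing
irrelevant large items (its Section~7). The third charges pivotal weight to
overshoot (its Section~8). We prove everything we use from these.

\paragraph{Following the agent.}
The analysis in~\cite{abhm} controls all maximal accepted reports at once. We look
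only at the large item that the agent likes best. Conditioning on this item keeps
the other items independent, and Harris's inequality then gives the main term of
the budget. Unlike the argument in~\cite{abhm}, this step uses the model's
assumption that agent values, too, are independent across items.

\paragraph{One test function.}
We integrate the covariance bound against an explicit weight, chosen so that the
resulting function of the optimum is largest at $5/2$. The menus control the
distribution below that point. What remains is to check that two concave
functions of one variable are negative.

\subsection{Related work}

\paragraph{Delegation and prophet inequalities.}
The economic study of delegation includes Holmstr\"om~\cite{holmstrom} and
Armstrong and Vickers~\cite{av}. Kleinberg and Kleinberg~\cite{kk} linked it to
prophet inequalities, and Bechtel and Dughmi~\cite{bd} carried the link to
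combinatorial constraints. Crediting an item's excess when nothing else is
acceptable is the classical argument for threshold rules~\cite{sc}, and it is
central to~\cite{matroid,abhm}.

\paragraph{Probabilistic tools.}
Bounding a covariance by comparison with a linear function is a device of
Newman~\cite{newman}. Lee, Lee and Seo~\cite{lls} recently used it for optima of
hereditary families. Without the overshoot, our tail inequality is the bounded
size-bias condition studied in~\cite{gg,ab}, and integrating it against a test
function follows the Stein--Chen method~\cite{chen}.

\paragraph{Organization.}
Section~\ref{sec:prelim} gives the model and the covariance bound, and
Section~\ref{sec:warmup} treats a single threshold. Section~\ref{sec:menus}
reduces the main theorem to two propositions, which are proved in
Sections~\ref{sec:payoff} and~\ref{sec:scalar}.

\section{Model and preliminaries}\label{sec:prelim}

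\subsection{The delegation problem}

Let $\F$ be a nonempty downward-closed family of subsets of $\{1,\dots,n\}$. Item
$i$ is worth $X_i\ge0$ to the principal and $Y_i>0$ to the agent. The pairs
$(X_i,Y_i)$ are independent, with any dependence inside a pair. Values add, and we
write $x(T)=\sum_{i\in T}x_i$. Put
\[
 W=\max_{T\in\F}X(T),\qquad V=\E W\in(0,\infty).
\]
We discard items that lie in no feasible set, so each $X_i\le W$ is integrable.

A \emph{menu} accepts or rejects each feasible report $T$ on the basis of $T$ and
$(X_i)_{i\in T}$. The agent sees all values and submits an accepted report
maximizing $Y(T)$, with ties broken arbitrarily. The principal receives $X(T)$, or
zero if nothing is accepted. We write $\E[\xi;A]=\E[\xi\ind_A]$.

\subsection{Pivotal items}

The only outside result we need is Harris's inequality~\cite{harris,epw}:
\emph{if $f$ and $g$ are coordinatewise nondecreasing functions of finitely many
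independent real random variables, $f$ is integrable and $g$ is bounded, then
$\Cov(f,g)\ge0$.}

Given weights $w_i\ge0$ and a level $t>0$, a set $T\in\F$ \emph{qualifies} if
$w(T)\ge t$. Let $H_t$ be the event that some set qualifies. On $H_t$, an item is
\emph{pivotal} if it lies in every qualifying set. Let $L_t$ be the total weight
of the pivotal items, with $L_t=0$ off $H_t$.

\begin{lemma}[{\cite[Section~6]{abhm}}]\label{lem:cov}
Let the $w_i$ be independent and integrable, let $a\ge0$, and put
$Q=\max\{a,\max_{T\in\F}w(T)\}$. Then $\Cov(Q,\ind_{H_t})\le\E L_t$.
\end{lemma}

\begin{proof}
The function $\sum_iw_i-Q$ is nondecreasing in each weight, so Harris's inequality
gives $\Cov(Q,\ind_{H_t})\le\sum_i\Cov(w_i,\ind_{H_t})$. The event $H_t$ is the
disjoint union of ``$i$ is pivotal'' and ``some qualifying set avoids $i$''. The
second event is independent of $w_i$. Hence
$\Cov(w_i,\ind_{H_t})\le\E[w_i;\,i\text{ is pivotal}]$, and we sum over $i$.
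\end{proof}

\section{Warm-up: one threshold}\label{sec:warmup}

\begin{theorem}
For some $t>0$, determined by $\F$ and the laws of the $X_i$, the menu that accepts
$T$ when $X(T)\ge t$ earns more than $V/3.15>0.317\,V$ under every best response.
\end{theorem}

\begin{proof}
Rescale so that $V=3.15$, and take $w_i=X_i$. The menu at level $t$ earns at least
$t\,\Prb(W\ge t)$ and at least $\E L_t$. Suppose both quantities are at most one
for every $t$. Lemma~\ref{lem:cov} at $t=V$ gives
$\E(W-V)_+=\Cov(W,\ind_{H_V})\le1$. Therefore
\[
 3.15=\E\min(W,V)+\E(W-V)_+\le\int_0^{3.15}\min(1,1/t)\,dt+1=2+\log3.15<3.148,
\]
a contradiction.
\end{proof}

\section{The menu and the main theorem}\label{sec:menus}

From now on, rescale the principal values so that $V=2.46$. We must earn more than
one. Qualifying sets, $H_t$ and $L_t$ refer to the clipped weights
$w_i=\min(X_i,1)$. Put
\[
 Z=\max\Bigl\{1,\max_{T\in\F}w(T)\Bigr\},\qquad \mu=\E Z,\qquad
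 e=\sum_i\E(X_i-1)_+ .
\]
Since $W\le Z+\sum_i(X_i-1)_+$,
\begin{equation}\label{eq:split}
 \mu+e\ge2.46 .
\end{equation}
For $t>1$ we have $H_t=\{Z\ge t\}$. Define the survival function, the
\emph{overshoot} and its mean by
\[
 S(t)=\Prb(Z\ge t),\qquad O_t=(L_t-t)_+,\qquad o(t)=\E O_t .
\]
Call a level $t>1$ \emph{good} if
\begin{equation}\label{eq:good}
 (t-1)S(t)>\bigl(1-S(t)\bigr)\bigl(1-e-o(t)\bigr).
\end{equation}
This condition involves only $\F$ and the laws of the $X_i$.

\begin{algorithm}[htbp]
\caption{Clipped threshold with singletons}\label{alg:menu}
\begin{algorithmic}[1]
\State Rescale so that $V=2.46$, and choose a good level $t\in(1,5/2]$.
\State Accept a feasible report $T$ exactly when $\sum_{i\in T}\min(X_i,1)\ge t$,
or $T=\{i\}$ with $X_i>1$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:menu} is well defined, and its menu has expected payoff greater
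than $V/2.46$ under every best response.
\end{theorem}

The theorem is the conjunction of the following two statements.

\begin{proposition}\label{prop:payoff}
At a good level, the menu has expected payoff greater than one.
\end{proposition}

\begin{proposition}\label{prop:exists}
Some level in $(1,5/2]$ is good.
\end{proposition}

\section{The payoff at a good level}\label{sec:payoff}

Fix $t>1$ and write $S=S(t)$. An item is \emph{large} if $X_i>1$, and
\emph{covered} if it lies in a qualifying set. If there are large items, the
\emph{leader} is the one with the greatest $Y_i$, with ties broken by index. The
following events partition the probability space:
\begin{align*}
 N&=\{\text{no item is large and no set qualifies}\},\\
 U&=\{\text{there is a leader, and it is not covered}\},\\
 B&=H_t\setminus U.
\end{align*}

\begin{lemma}\label{lem:pay}
Under every best response, the expected payoff is at least
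\[
 1+(t-1)\Prb(B)+\E[O_t;B]-(1-e)\Prb(N).
\]
\end{lemma}

\begin{proof}
Off $N$ the agent submits an accepted report $T$, and
$X(T)=w(T)+\sum_{i\in T}(X_i-1)_+$. On $U$ we use $w(T)\ge1$.

On $B$ the report $T$ qualifies. This is clear if no item is large. Otherwise the
leader lies in a qualifying set, which has a second item because $t>1$. The agent
strictly prefers that set to the leader alone, and hence to every large singleton.
A qualifying report contains all pivotal items, so $w(T)\ge t+O_t$ on $B$.

Finally, let $N_i$ be the event that no item other than $i$ is large and no
qualifying set avoids $i$. It contains $N$ and is independent of $X_i$. On
$N_i\cap\{X_i>1\}$ some report is accepted, and every accepted report contains
$i$. The excess terms therefore contribute at least
$\sum_i\E(X_i-1)_+\Prb(N_i)\ge e\,\Prb(N)$. Add the three contributions and
substitute $\Prb(U)=1-\Prb(B)-\Prb(N)$.
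\end{proof}

\begin{lemma}\label{lem:leader}
$(1-S)\Prb(B)\ge S\,\Prb(N)$.
\end{lemma}

\begin{proof}
Condition on $i$ being the leader and on $(X_i,Y_i)$. The other pairs remain
independent, and pair $j$ is conditioned to avoid an event on which $w_j$ takes
its greatest possible value, one. So each $w_j$ becomes stochastically smaller.
The event that some qualifying set avoids $i$ is increasing in $(w_j)_{j\ne i}$,
and thus has conditional probability at most $S$. The event that $i$ is not
covered is decreasing. Under our conditioning, the intersection of these two
events is $H_t\cap U$. Harris's inequality and averaging give
$\Prb(H_t\cap U)\le S\,\Prb(U)$. Hence
\[
 S=\Prb(B)+\Prb(H_t\cap U)\le\Prb(B)+S\bigl(1-\Prb(B)-\Prb(N)\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:erase}
$\E[O_t;B]\ge o(t)\,\Prb(N)$.
\end{lemma}

\begin{proof}
Let $A_k$ be the event that every large item among $1,\dots,k$ is covered. Fix all
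principal values except $X_k$. If $k$ is covered when $w_k=1$, then $A_k=A_{k-1}$.
Otherwise $k$ is uncovered whatever its value. In that case neither $O_t$ nor
$A_{k-1}$ depends on $X_k$, and $A_k=A_{k-1}\cap\{X_k\le1\}$. Averaging over the
other values gives
\[
 \E[O_t;A_k]\ge\Prb(X_k\le1)\,\E[O_t;A_{k-1}].
\]
Thus $\E[O_t;A_n]\ge o(t)\prod_k\Prb(X_k\le1)\ge o(t)\Prb(N)$. The lemma follows
because $O_t$ vanishes off $H_t$ and $H_t\cap A_n\subseteq B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:payoff}]
If $\Prb(N)=0$, some report is accepted almost surely, and every accepted report is
worth more than one. If $\Prb(N)>0$, then $S<1$, and the three lemmas bound the
expected payoff below by
\[
 1+\Prb(N)\Bigl[\frac{(t-1)S}{1-S}+o(t)+e-1\Bigr].
\]
The bracket is positive by \eqref{eq:good}.
\end{proof}

\section{A good level exists}\label{sec:scalar}

Suppose that no level in $(1,5/2]$ is good, and put $s=1-e$. The negation of
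\eqref{eq:good} forces $S(t)<1$ and $s\ge0$. If $s=0$, it forces $Z=1$ almost
surely, contrary to \eqref{eq:split}. So $0<s\le1$, and \eqref{eq:split} reads
\[
 \mu\ge m:=1.46+s .
\]
For $1<t\le5/2$ define
\[
 h(t)=\frac{s}{t-1+s},\qquad p(t)=\frac{(t-1+s)^2}{t-1}.
\]
The negation of \eqref{eq:good} rearranges to $(1-S)\,o\le(t-1+s)(h-S)$. It gives
$S\le h$, and then $1-S\ge(t-1)/(t-1+s)$. Therefore
\begin{equation}\label{eq:budget}
 S(t)\le h(t)\le\frac1t,\qquad o(t)\le p(t)\bigl(h(t)-S(t)\bigr).
\end{equation}

\subsection{The test function}

Pivotal items lie in every optimal set, so $L_t\le Z$. If $Z\ge t+1$, an optimal
set still qualifies after any one deletion, so no item is pivotal. Hence
\begin{equation}\label{eq:strip}
 L_t\le Z\,\ind_{\{t\le Z<t+1\}},\qquad
 L_t\le t\,\ind_{\{t\le Z<t+1\}}+O_t,\qquad O_t\le\ind_{H_t}.
\end{equation}

Put $\beta=0.35$, $\rho=1-\beta$ and $c=1+\beta m\le1.861$. Define
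\[
 v(t)=\begin{cases}
 0,&t<3/2,\\
 \frac{4c}{15}(4-t),&3/2\le t<5/2,\\
 \beta\rho^k,&5/2+k\le t<7/2+k,\quad k=0,1,\dots,
 \end{cases}
 \qquad u(z)=\int_z^\infty v(t)\,dt .
\]
Thus $u(5/2+k+x)=\rho^k(1-\beta x)$ for $0\le x\le1$. Our test function is the
continuous function
\[
 \Theta(z)=(z-m)u(z)+\int_{z-1}^{z}v(t)
 \bigl(t\,\ind_{\{t<5/2\}}+z\,\ind_{\{t\ge5/2\}}\bigr)\,dt .
\]
Lemma~\ref{lem:cov} says that $\E[Z-\mu;Z\ge t]\le\E L_t$. Multiply by $v(t)$ and
integrate over $t>1$. The left side becomes $\E[(\mu-Z)u(Z)]$, which is at least
$\E[(m-Z)u(Z)]$. On the right, use the second bound of \eqref{eq:strip} for
$t<5/2$ and the first for $t\ge5/2$. The result is
\begin{equation}\label{eq:stein}
 0\le\E\,\Theta(Z)+\int_{3/2}^{5/2}v(t)o(t)\,dt .
\end{equation}

\begin{lemma}\label{lem:peak}
$\Theta'=u+mv>0$ almost everywhere on $[1,5/2]$, and $\Theta(z)\le\Theta(5/2)$ for
all $z\ge5/2$.
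\end{lemma}

\begin{proof}
On $[1,5/2]$ we have $\Theta(z)=(z-m)u(z)+\int_1^ztv(t)\,dt$, which gives the first
claim.

On $[5/2,7/2]$ we have $\Theta(z)=z-mu(z)+\int_{z-1}^{5/2}tv(t)\,dt$. Writing
$t=z-1$,
\[
 \Theta'(z)=c\Bigl(1-\frac4{15}\,t(4-t)\Bigr)\le0 .
\]
Also $\Theta(5/2)=5/2-m+47c/45$ and $\Theta(7/2)=\Theta(5/2)-2c/45$.

For $z=7/2+k+x$ with $0\le x\le1$ we have $\Theta(z)=\rho^k(1-\beta x)(z-\rho m)$.
This decreases for $z\ge9/2$, because $\beta(9/2-\rho m)>1$. On $[7/2,9/2]$ it is a
concave parabola, which exceeds $\Theta(7/2)$ by at most
\[
 \frac{\bigl(1-\beta(7/2-\rho m)\bigr)^2}{4\beta}
 =\frac{(0.2275\,m-0.225)^2}{1.4}\le\frac{2c}{45}.
\]
By convexity it suffices to check the last inequality at $m=1.46$, where
$0.009<0.067$, and at $m=2.46$, where $0.080<0.082$.
\end{proof}

Put
\[
 F(s)=\Theta(1)+\int_1^{5/2}\Theta'(t)h(t)\,dt .
\]
Lemma~\ref{lem:peak} gives $\E\,\Theta(Z)\le\Theta(1)+\int_1^{5/2}\Theta'S$. Since
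$S\le h$, inequality \eqref{eq:stein} implies
\begin{equation}\label{eq:almost}
 0\le F(s)+\int_{3/2}^{5/2}\bigl[v\,o-\Theta'\,(h-S)\bigr]dt .
\end{equation}

\subsection{Paying for the overshoot}

\begin{lemma}\label{lem:price}
The integral in \eqref{eq:almost} is at most $0.29\,(s-0.8)_+$.
\end{lemma}

\begin{proof}
Let $y=(s-0.8)_+$. We claim that $\Theta'\ge(1-0.55y)\,pv$ on $(3/2,5/2)$. With
$r=4-t$,
\begin{equation}\label{eq:deriv}
 \Theta'(t)=1+\frac{2c}{15}\Bigl(r^2-\frac94+2mr\Bigr).
\end{equation}
Using $c\le1.861$ and then $1/r\ge1-r/4$,
\[
 \frac{\Theta'}{v}=m+\frac r2+\Bigl(\frac{15}{4c}-\frac98\Bigr)\frac1r
 \ge m+\frac r2+\frac{0.89}{r}\ge3.46+s-0.28\,t .
\]
As $p$ is convex in $t$, it is enough to check the two endpoints, that is,
\[
 3.04+s\ge(1-0.55y)\cdot2\bigl(s+\tfrac12\bigr)^2,\qquad
 2.76+s\ge(1-0.55y)\cdot\tfrac23\bigl(s+\tfrac32\bigr)^2 .
\]
For $s\le0.8$ both follow by convexity from the cases $s=0$ and $s=0.8$. For
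$s=0.8+y$, the left sides exceed the right sides by at least
$0.46-2.341y+0.86y^2$ and $0.033-0.127y$, respectively. Both are positive for
$0\le y\le0.2$. This proves the claim.

By the claim and \eqref{eq:budget}, the integrand is at most $0.55y\,v\,o$. By
\eqref{eq:strip} and \eqref{eq:budget}, $o(t)\le S(t)\le1/t$. Finally
\[
 \int_{3/2}^{5/2}\frac{v(t)}t\,dt=\frac{4c}{15}\Bigl(4\log\frac53-1\Bigr)<0.52,
\]
and $0.55\cdot0.52<0.29$.
\end{proof}

\subsection{A scalar inequality}

\begin{lemma}\label{lem:scalar}
$F(s)+0.29\,(s-0.8)_+<0$ for $0<s\le1$.
\end{lemma}

\begin{proof}
We first show that $F$ is concave. Write
\[
 F(s)=\Theta(5/2)-\int_1^{5/2}(t-1)\,\frac{\Theta'(t)}{s+t-1}\,dt .
\]
The first term is affine in $s$. For fixed $t$, $\Theta'(t)$ is a polynomial
$P_t(s)$ of degree at most two. So $P_t(s)/(s+t-1)$ is an affine function plus
$P_t(1-t)/(s+t-1)$, and it is convex provided $P_t(1-t)>0$. Substituting $s=1-t$
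gives $m\ge-0.04$ and $0<c<2$. For these values both $1+8c/15$, which is $P_t$ when
$t<3/2$, and the right side of \eqref{eq:deriv} are positive. Hence $F$ is concave.

Put $b=3+s$, $\ell_1=\log\frac{s+1/2}{s}$ and $\ell_2=\log\frac{s+3/2}{s+1/2}$. We
have $\Theta(1)=(1-m)(1+8c/15)$ and $h=s/(b-r)$. Integration using
\eqref{eq:deriv} gives
\[
 F(s)=\Bigl(1+\frac{8c}{15}\Bigr)(1-m+s\ell_1)+s\ell_2
 +\frac{2cs}{15}\Bigl[\Bigl(b^2+2mb-\frac94\Bigr)\ell_2-b-2m-2\Bigr],
\]
where $m=1.46+s$ and $c=1+0.35m$. The following values are accurate to $10^{-4}$.
\begin{center}
\begin{tabular}{ccccccc}
\toprule
$s$ & $0.6$ & $0.65$ & $0.7$ & $0.9$ & $0.95$ & $1$\\
\midrule
$F(s)$ & $-0.0118$ & $-0.0089$ & $-0.0093$ & $-0.0368$ & $-0.0489$ & $-0.0626$\\
\bottomrule
\end{tabular}
\end{center}
A concave function lies below each secant line outside the interval that defines
the secant. Since $F(0.6)<F(0.7)<F(0.65)$, it follows that
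$F\le2F(0.65)-F(0.6)<0$ on $(0,1]$.

The concave function $G(s)=F(s)+0.29(s-0.8)$ takes the values $-0.0078$, $-0.0054$
and $-0.0046$ at $0.9$, $0.95$ and $1$, to the same accuracy. Hence $G\le G(0.95)<0$
on $(0,0.95]$, and $G\le2G(0.95)-G(0.9)<0$ on $[0.95,1]$. The function in the
statement is $\max(F,G)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exists}]
If no level in $(1,5/2]$ is good, then \eqref{eq:almost} and Lemma~\ref{lem:price}
give $F(s)+0.29\,(s-0.8)_+\ge0$. This contradicts Lemma~\ref{lem:scalar}.
\end{proof}

Together with Proposition~\ref{prop:payoff}, this proves Theorem~\ref{thm:main}.

\begin{thebibliography}{99}
\small
\bibitem{abhm} H.~Abdi, K.~Banihashem, M.~Hajiaghayi, and D.~Mittal.
Improved downward-closed delegation bounds. arXiv:2611.33095, 2026.

\bibitem{matroid} H.~Abdi, K.~Banihashem, M.~Hajiaghayi, and D.~Mittal.
Optimal matroid prophets against almighty adversaries and delegation.
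arXiv:2611.30933, 2026.

\bibitem{av} M.~Armstrong and J.~Vickers. A model of delegated project choice.
\emph{Econometrica}, 78(1):213--244, 2010.

\bibitem{ab} R.~Arratia and P.~Baxendale. Bounded size bias coupling: a Gamma
function bound, and universal Dickman-function behavior. arXiv:1306.0157, 2013.

\bibitem{bhks} K.~Banihashem, M.~Hajiaghayi, P.~Krysta, and S.~Shin. Delegated
choice with combinatorial constraints. In \emph{EC}, pages 275--303, 2025.

\bibitem{bd} C.~Bechtel and S.~Dughmi. Delegated stochastic probing. In
\emph{ITCS}, pages 37:1--37:19, 2021.

\bibitem{chen} L.~H.~Y. Chen. Poisson approximation for dependent trials.
\emph{Annals of Probability}, 3(3):534--545, 1975.

\bibitem{epw} J.~D. Esary, F.~Proschan, and D.~W. Walkup. Association of random
variables, with applications. \emph{Annals of Mathematical Statistics},
38(5):1466--1474, 1967.

\bibitem{gg} S.~Ghosh and L.~Goldstein. Concentration of measures via size biased
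couplings. arXiv:0906.3886, 2009.

\bibitem{harris} T.~E. Harris. A lower bound for the critical probability in a
certain percolation process. \emph{Proceedings of the Cambridge Philosophical
Society}, 56:13--20, 1960.

\bibitem{holmstrom} B.~Holmstr\"om. On the theory of delegation. In
\emph{Bayesian Models in Economic Theory}, pages 115--141. North-Holland, 1984.

\bibitem{kk} J.~Kleinberg and R.~Kleinberg. Delegated search approximates
efficient search. In \emph{EC}, pages 287--302, 2018.

\bibitem{lls} H.~Lee, J.~Lee, and J.~Seo. Combinatorial transference theorems with
sharp thresholds. arXiv:2612.48913.

\bibitem{newman} C.~M. Newman. Normal fluctuations and the FKG inequalities.
\emph{Communications in Mathematical Physics}, 74:119--128, 1980.

\bibitem{sc} E.~Samuel-Cahn. Comparison of threshold stop rules and maximum for
independent nonnegative random variables. \emph{Annals of Probability},
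12(4):1213--1216, 1984.
\end{thebibliography}

\end{document}
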